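# A Short Proof of the Hardness of Welfare Maximization with Submodular Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dobzinski and Vondrák proved that approximating submodular welfare better than $1-\frac1{2e}$ takes exponential communication, and that it is NP-hard even when each valuation depends on a constant number of items. We give a short proof of both statements. We write their multi-peak valuations as a difference of two squares, so that submodularity can be checked directly on four sets. We bound the welfare of NO instances by summing one inequality over the players, where they solve a nonlinear program. A copying step lets us use the hardness of Max $k$-cover without inspecting the proof system behind it.

## 1 Introduction

A combinatorial auction divides a set $M$ of $m$ items among $n$ players. Player $i$ has a monotone valuation $v_i:2^M\to\mathbb R_+$ with $v_i(\emptyset)=0$, and we look for disjoint bundles $S_1,\dots,S_n$ of maximum welfare $\sum_i v_i(S_i)$. Throughout this paper the valuations are submodular.

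How well the optimum can be approximated depends on how the valuations are accessed. With value queries the right factor is $1-1/e$ [8, 11], while demand queries allow slightly more [6]. Two models give lower bounds that do not depend on the type of query.

- **Communication complexity** [9, 10]. Each player knows only her own valuation. Computation is free, and we count the bits exchanged.
- **Constant-size valuations** [6]. Each valuation depends on a constant number of items and is given as a table. We count running time.

### 1.1 The Main Result: The Hardness of Welfare Maximization

We give a new proof of the following theorem.

**Theorem 1.1** (Dobzinski and Vondrák [3]). *Fix $\epsilon>0$, and consider finding a $(1-\frac1{2e}+\epsilon)$-approximation to the optimal welfare for monotone submodular valuations.*

1. *For a constant number of players depending on $\epsilon$, this takes $2^{\Omega(m)}$ bits of communication, even with randomization.*
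2. *For constant-size valuations, this is NP-hard.*

We start from the same two results as [3]: the communication bound for Set Disjointness and the hardness of Max $k$-cover. The only other outside tool is Hoeffding's inequality. We know of no other proof of Theorem 1.1, so our comparisons are with [3].

### 1.2 Our Techniques

The valuations and the overall plan of the reductions are due to Dobzinski and Vondrák. We replace the three technical steps of their proof.

**Submodularity.** In [3], functions on regions of $[0,1]^M$ are glued together by matching derivatives along the boundaries, and the result is restricted to $\{0,1\}^M$. We observe that the resulting set function is a concave quadratic in $|S|$ plus a quadratic bump on a Hamming ball around each peak. After scaling, the first term has mixed second difference $-2$ wherever a bump matters, and the bump has mixed second difference at most $2$.

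**The welfare bound.** In [3, Lemma 4.3 and Appendix A], a series of exchange arguments determines the shape of an optimal solution to a nonlinear program. Its value is then optimized asymptotically. We use weak duality instead: inequality (4) below bounds each player's value separately, and its sum over the players is the desired bound. Our constant $\lambda=e^{-1/2}$ corresponds to the optimum found in [3].

**Separating the peaks.** The peaks of one player must be nearly disjoint. For NP-hardness, [3] obtains this from the inner structure of Feige's multi-prover construction. We put the peaks in different copies of the universe, which makes them disjoint. The cyclic shift used for this resembles one that Kapralov, Post and Vondrák [7] use in a different reduction.

### 1.3 Other Results

Dobzinski and Vondrák also prove a communication bound of $\frac{17}{18}+\epsilon$ for two players, and they extend their bounds to max-min allocation. We recover both in Section 4.3, which is not needed for Theorem 1.1.

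**Organization.** Section 2 fixes notation, Section 3 constructs the valuations, and Section 4 proves the hardness results.

## 2 Preliminaries

We write $z_+=\max\{z,0\}$ and $z_+^2=(z_+)^2$. The Hamming distance between sets is $d(S,A)=|S\setminus A|+|A\setminus S|$. A set function $h$ is submodular if and only if

$$\Delta h:=h(S)+h(S+p+q)-h(S+p)-h(S+q)\le0$$

for every $S$ and all distinct $p,q\notin S$.

Throughout, $\lambda=e^{-1/2}$. For integers $k\ge1$ and $0\le\ell\le2k$,

$$(1-1/k)^\ell\ \ge\ e^{-\ell/k}-\frac1k\ \ge\ \lambda\Big(\frac32-\frac\ell k\Big)-\frac1k. \tag{1}$$

The first inequality follows from $0\le e^{-1/k}-(1-1/k)\le\frac1{2k^2}$. The second says that $e^{-z}$ lies above its tangent at $z=\frac12$.

## 3 Construction of the Valuations

Let $r,s,R$ be integers with $0\le r\le s$ and $r+s<R$. A family $\mathcal F$ of $s$-element subsets of $M$ is *$r$-separated* if any two of its members are at distance more than $2r$. We call its members *peaks*.

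**Definition 3.1.** *The valuation of an $r$-separated family $\mathcal F$ is*

$$v(S)=1-\frac{u(S)^2-w(S)^2}{R^2},\qquad\text{where}\quad u(S)=(R-|S|)_+,\quad w(S)=\max_{A\in\mathcal F}\,(r-d(S,A))_+ .$$

*If $\mathcal F$ is empty, then $w=0$.*

Factoring $u^2-w^2$ shows that this is the multi-peak function of [3] with $a=1/R$ and $b=s-r$. We will not use this fact.

**Lemma 3.2.** *The function $v$ is monotone and submodular, and $v(\emptyset)=0$.*

*Proof.* We have $u(\emptyset)=R$ and $w(\emptyset)=0$, so $v(\emptyset)=0$. Since $d(S,A)\ge|S|-s$ and $r+s\le R-1$,

$$w(S)\le(u(S)-1)_+ . \tag{2}$$

For monotonicity, add an item to $S$. If $u(S)=0$, then $u$ and $w$ remain zero. Otherwise $u^2$ falls by $2u(S)-1$. Meanwhile $w$ falls by at most $1$, so $w^2$ falls by at most $2w(S)\le2u(S)-2$.

For submodularity, we show that $\Delta(w^2)\le\Delta(u^2)$. If $u(S)\le1$, then $w$ vanishes on all four sets by (2), and $\Delta(u^2)=u(S)^2\ge0$. Otherwise $\Delta(u^2)=2$. The four sets are within distance $2$ of one another. Hence at most one peak $A$ is within distance $r-1$ of any of them, as two such peaks would be within distance $2r$.

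If there is no such peak, then $\Delta(w^2)=0$. If there is one, then $w=(r-d(\cdot,A))_+$ on the four sets. The function $r-d(\cdot,A)$ takes values $c-1,c+1$ on one of the pairs $\{S,S+p+q\}$ and $\{S+p,S+q\}$, and values $c,c$ on the other. Therefore

$$|\Delta(w^2)|=(c+1)_+^2-2c_+^2+(c-1)_+^2\le2. \qquad\square$$

## 4 Welfare Maximization

We may assume that $\epsilon\le\frac1{2e}$. Put $\delta=\epsilon/2$. Our instances have $n$ players and $ns$ items. Player $i$ has the valuation $v_i$ of an $r$-separated family $\mathcal F_i$ of $s$-element sets, where

$$R=2s\qquad\text{and}\qquad(1-\delta)s\le r<s.$$

**Definition 4.1.** *An instance is a YES instance if some peaks $A_1\in\mathcal F_1,\dots,A_n\in\mathcal F_n$ partition $M$. It is a NO instance if, for every $\ell$, any $\ell$ peaks of distinct players leave uncovered at least a fraction $\lambda(\frac32-\frac\ell n)-\delta$ of $M$.*

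**Claim 4.2.** *In a YES instance, some allocation gives every player value at least $1-\delta/2$.*

*Proof.* A peak has value $1-\frac{s^2-r^2}{4s^2}\ge1-\delta/2$. $\square$

**Lemma 4.3.** *In a NO instance, every allocation has average value at most $1-\frac1{2e}+\delta$.*

*Proof.* Fix an allocation $(S_1,\dots,S_n)$. Let $A_i\in\mathcal F_i$ be a peak nearest to $S_i$, with $A_i=\emptyset$ if $\mathcal F_i$ is empty. Put $x_i=|S_i\cap A_i|/s\le1$ and $y_i=|S_i\setminus A_i|/s$.

Consider one player and drop the index. For a peak $A$ we have $s-d(S,A)=|S\cap A|-|S\setminus A|$. Thus $w(S)\le s(x-y)_+$, and

$$v(S)\le1-\Big(1-\frac{x+y}2\Big)_+^2+\Big(\frac{x-y}2\Big)_+^2 . \tag{3}$$

We claim that

$$v(S)\le\lambda^2+(1-\lambda)(x+y)+\lambda(x-\lambda)_+ . \tag{4}$$

If $x\le y$, this follows from (3) and the tangent bound $z_+^2\ge2(1-\lambda)z-(1-\lambda)^2$. If $x>y$, then $x+y<2$, and the right side of (3) equals $x+y-xy$. Subtracting it from the right side of (4) leaves

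$$(x-\lambda)(y-\lambda)+\lambda(x-\lambda)_+ .$$

For $x\ge\lambda$ this is $(x-\lambda)y\ge0$. For $x<\lambda$ it is a product of two negative numbers. This proves (4).

Now let $I=\{i:x_i>\lambda\}$. The sets $S_i\cap A_i$ for $i\in I$ are disjoint and lie in $\bigcup_{i\in I}A_i$. So the NO condition gives

$$\frac1n\sum_{i}(x_i-\lambda)_+\ \le\ \frac{|\bigcup_{i\in I}A_i|}{ns}-\frac{\lambda|I|}n\ \le\ 1-\frac32\lambda+\delta .$$

Also $\frac1n\sum_i(x_i+y_i)\le1$, as there are $ns$ items. Averaging (4) over the players yields

$$\frac1n\sum_iv_i(S_i)\ \le\ \lambda^2+(1-\lambda)+\lambda\Big(1-\frac32\lambda+\delta\Big)\ =\ 1-\frac{\lambda^2}2+\lambda\delta\ \le\ 1-\frac1{2e}+\delta. \qquad\square$$

**Corollary 4.4.** *The welfare of a $(1-\frac1{2e}+\epsilon)$-approximate allocation distinguishes YES instances from NO instances.*

*Proof.* In a YES instance its average value is at least $(1-\frac1{2e}+2\delta)(1-\frac\delta2)\ge1-\frac1{2e}+\frac32\delta$. $\square$

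### 4.1 Communication complexity of welfare maximization

As in [3], we reduce from Set Disjointness using random partitions. This method goes back to Nisan [9]; see also [2].

**Theorem 4.5** ([1]). *Fix $n\ge2$. Suppose that $n$ players hold sets $X_1,\dots,X_n\subseteq[t]$ that either have a common element or are pairwise disjoint. Deciding which case holds takes $\Omega(t/n^4)$ bits, even for randomized protocols with error probability $1/3$.*

**Lemma 4.6.** *Fix $n\ge2$ and $\eta>0$. For large $s$, there are $t=2^{\Omega(s)}$ partitions $(A^j_1,\dots,A^j_n)$, $j\in[t]$, of $ns$ items into $s$-element sets, such that:*

*(a) any $\ell\le n$ sets from distinct partitions leave uncovered a fraction of the items that differs from $(1-1/n)^\ell$ by less than $\eta$;*

*(b) any two sets from distinct partitions are at distance more than $2s(1-\frac1n-n\eta)$.*

*Proof.* Let $M=[s]\times\mathbb Z_n$ and $t=\lfloor e^{\eta^2s/n}\rfloor$. Choose independent uniformly random maps $h_j:[s]\to\mathbb Z_n$, and put $A^j_i=\{(p,h_j(p)+i):p\in[s]\}$.

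For a fixed choice of sets in (a), the uncovered fractions of the $s$ rows $\{p\}\times\mathbb Z_n$ are independent, lie in $[0,1]$, and have mean $(1-1/n)^\ell$. By Hoeffding's inequality, the choice violates (a) with probability at most $2e^{-2\eta^2s}$. There are at most $(nt+1)^n=O(e^{\eta^2s})$ choices, so (a) holds with positive probability.

Part (b) follows from (a) with $\ell=2$, since $d(A,A')=2|A\cup A'|-2s$. $\square$

*Proof of Theorem 1.1, part 1.* Fix $n\ge2/\delta$. Apply Lemma 4.6 with $\eta=1/n^2$ and $s$ a large multiple of $n$, and set $r=(1-2/n)s$. Given $X_i$, player $i$ forms $\mathcal F_i=\{A^j_i:j\in X_i\}$ without communication. This family is $r$-separated by (b).

If the $X_i$ have a common element $j$, then partition $j$ shows that we have a YES instance. If they are pairwise disjoint, then peaks of distinct players come from distinct partitions. We then have a NO instance, by (a), (1) and $\frac1n+\eta\le\delta$.

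Once an allocation is found, the players can announce their values using $O(n\log s)$ bits. By Corollary 4.4 and Theorem 4.5, the approximation therefore takes $2^{\Omega(s)}=2^{\Omega(m)}$ bits. $\square$

### 4.2 Computational complexity of welfare maximization

We use Feige's theorem on Max $k$-cover [4], with the regularity properties recorded in [5, 6]. The form below is the case $c_0=2$ of the statement in [7, Section 2].

**Theorem 4.7.** *For every $\gamma>0$ there are constants $s,g$ for which the following holds. Given $s$-element sets $C_{i,a}$ ($i\in[k]$, $a\in\mathbb Z_g$) in a universe $U$ of size $ks$, it is NP-hard to distinguish two cases:*

1. *For some $a_1,\dots,a_k$, the sets $C_{1,a_1},\dots,C_{k,a_k}$ partition $U$.*
2. *Any $\ell\le2k$ of the sets cover at most a fraction $1-(1-1/k)^\ell+\gamma$ of $U$.*

*Proof of Theorem 1.1, part 2.* Take $\gamma=\delta/2$. We may assume $s\ge1/\delta$, by replacing each element with $\lceil1/\delta\rceil$ duplicates. We may also assume $k\ge2/\delta$, since otherwise the instance has constant size.

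The items are $M=U\times\mathbb Z_g$, that is, $g$ copies of $U$. There are $n=kg$ players, indexed by $(i,b)\in[k]\times\mathbb Z_g$, with families

$$\mathcal F_{i,b}=\big\{\,C_{i,a}\times\{a+b\}\ :\ a\in\mathbb Z_g\,\big\}.$$

The peaks of a player lie in different copies, so they are disjoint. We can thus take $r=s-1$.

In case 1, let player $(i,b)$ choose the peak with $a=a_i$. Every copy of $U$ receives each $C_{i,a_i}$ exactly once, so we have a YES instance.

In case 2, choose any $\ell$ peaks, and suppose that $\ell_c$ of them lie in copy $c$. They leave uncovered at least a fraction $\lambda(\frac32-\frac{\ell_c}k)-\delta$ of that copy. This follows from (1) if $\ell_c\le2k$, and otherwise the bound is negative. Averaging over the $g$ copies gives $\lambda(\frac32-\frac\ell n)-\delta$, so we have a NO instance.

Finally, replace each player's valuation $v(S)$ by $v(S\cap T)$, where $T$ is the union of her peaks. The new valuation is monotone and submodular, and it depends on only $gs$ items. It agrees with $v$ on the peaks and never exceeds $v$. So Claim 4.2 and Lemma 4.3 still hold, and Corollary 4.4 completes the proof. $\square$

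### 4.3 Two players and max-min allocation

**Theorem 4.8** ([3]). *For two submodular players and fixed $\epsilon>0$, a $(\frac{17}{18}+\epsilon)$-approximation takes $2^{\Omega(m)}$ bits.*

*Proof.* Use the families of Section 4.1 with $n=2$, a small constant $\eta$, and large even $s$. This time set $R=\frac32s$ and $r=\lfloor(\frac12-2\eta)s\rfloor$. The families are $r$-separated by Lemma 4.6(b). If $X_1$ and $X_2$ intersect, both players can get value $1-(s^2/4-r^2)/R^2=1-O(\eta)$.

Suppose that $X_1$ and $X_2$ are disjoint. By monotonicity, it suffices to consider allocations with $S_2=M\setminus S_1$. Write $u_i,w_i$ for the values of player $i$'s functions $u,w$ at $S_i$. If $w_1,w_2>0$, then for some $j\ne j'$ we have $d(S_1,A_1^j)<r$ and $d(S_1,A_1^{j'})=d(S_2,A_2^{j'})<r$. This contradicts Lemma 4.6(b), so at most one $w_i$ is nonzero.

Let the two bundles have sizes $s\pm D$, with $D\ge0$. Then $\{u_1,u_2\}=\{\frac s2+D,(\frac s2-D)_+\}$ and $w_i\le(\frac s2-D)_+$. Hence

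$$u_1^2+u_2^2-w_1^2-w_2^2\ \ge\ s^2/4\ =\ R^2/9,$$

and the welfare is at most $\frac{17}9$. For small enough $\eta$, Theorem 4.5 gives the result. $\square$

Theorems 1.1 and 4.8 also hold for the objective $\min_iv_i(S_i)$, for the reason given in [3]. The lower bounds in the YES case hold for every player, and in the NO case the minimum is at most the average.

## References

[1] N. Alon, Y. Matias and M. Szegedy. The space complexity of approximating the frequency moments. *J. Comput. Syst. Sci.* 58(1), 1999.

[2] S. Dobzinski, N. Nisan and M. Schapira. Approximation algorithms for combinatorial auctions with complement-free bidders. *Math. Oper. Res.* 35(1), 2010.

[3] S. Dobzinski and J. Vondrák. On the hardness of welfare maximization in combinatorial auctions with submodular valuations. arXiv:1202.2792, 2012. See also: Communication complexity of combinatorial auctions with submodular valuations, *SODA* 2013.

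[4] U. Feige. A threshold of $\ln n$ for approximating set cover. *J. ACM* 45(4), 1998.

[5] U. Feige, L. Lovász and P. Tetali. Approximating min sum set cover. *Algorithmica* 40(4), 2004.

[6] U. Feige and J. Vondrák. The submodular welfare problem with demand queries. *Theory of Computing* 6, 247–290, 2010.

[7] M. Kapralov, I. Post and J. Vondrák. Online submodular welfare maximization: Greedy is optimal. *SODA* 2013. arXiv:1204.1025.

[8] V. Mirrokni, M. Schapira and J. Vondrák. Tight information-theoretic lower bounds for welfare maximization in combinatorial auctions. *EC* 2008.

[9] N. Nisan. The communication complexity of approximate set packing and covering. *ICALP* 2002.

[10] N. Nisan and I. Segal. The communication requirements of efficient allocations and supporting prices. *J. Economic Theory* 129(1), 2006.

[11] J. Vondrák. Optimal approximation for the submodular welfare problem in the value oracle model. *STOC* 2008.
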